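\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dg}{\trianglerighteq}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
\Large \bf On the second gap in the asymptotic subrank of tensors of arbitrary order
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{4in}
\centerline{\bf Abstract}

\small
The asymptotic subrank of a tensor is the growth rate of the largest diagonal that can be extracted from its Kronecker powers. Christandl, Gesmundo and Zuiddam \cite{cgz} proved that for a nonzero tensor of order $k$ it is either $1$ or at least $c_k=k/(k-1)^{(k-1)/k}$, the value of the tensor $W_k$. For $k=3$ they found a second gap. We prove that there is a second gap in every order $k\geq3$ and over every field, and we determine it: the next value after $c_k$ is $c_{k-1}$.
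\end{minipage}
\end{center}

\section{Introduction}

Our aim is to find, for tensors of any order, the second smallest value above $1$ taken by the asymptotic subrank. The smallest is known. Strassen \cite{str88} showed that the values do not accumulate at $1$. After work of Costa and Dalai \cite{cd} on the slice rank, Christandl, Gesmundo and Zuiddam \cite{cgz} proved that the least value above $1$ in order $k$ is $c_k=k/(k-1)^{(k-1)/k}$. In the language of quantum information, every genuinely entangled pure state of $k$ parties yields GHZ states at rate at least $\log_2c_k$ under stochastic local operations, and the state $W_k$ yields no more.

They also showed that in order three the next value is $2$, and they asked about further gaps. Gesmundo and Zuiddam \cite{gz} found one more value in order three, and Bri\"et et al.\ \cite{bclsz} proved that the values in order three are discrete over a finite field. Less was known for $k\geq4$. Over a finite field the values are well-ordered \cite{bdr}, so some gap of unspecified size follows $c_k$. Over the complex numbers, to our knowledge, even the existence of such a gap was open.

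We show that the next value is $c_{k-1}$, over any field, and that over an algebraically closed field only $W_k$ has the value $c_k$. The reason is structural. Every other tensor without a flattening of rank one degenerates to a member of one of two explicit families, and we compute the asymptotic subrank of each member.

Section \ref{sec:subrank} collects the background. Section \ref{sec:families} introduces the two families, and section \ref{sec:codes} finds their asymptotic subranks. In section \ref{sec:pencil} we use Borel's fixed point theorem to reduce the passage from order $k-1$ to order $k$ to a question about eigenvectors, which section \ref{sec:eigen} answers. The main theorems are proved in section \ref{sec:main}.

\section{The asymptotic subrank}\label{sec:subrank}

The field $K$ has arbitrary characteristic. It is algebraically closed until theorem \ref{thm:main}. A \emph{$k$-tensor} is an element $T$ of a product $V_1\otimes\cdots\otimes V_k$ of finite dimensional vector spaces. We say $T$ \emph{restricts} to $T'$ if $T'=(\pi_1\otimes\cdots\otimes\pi_k)T$ for some linear maps $\pi_i$. Two tensors are \emph{equivalent} if each restricts to the other. We say $T$ \emph{degenerates} to $T'$, and write $T\dg T'$, if $T'$ is in the Zariski closure of the set of restrictions of $T$ in the space containing $T'$. This relation is transitive.

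Dividing the $k$ factors into two nonempty groups turns $T$ into a matrix, called a \emph{flattening}. We call $T$ \emph{entangled} if every flattening has rank at least two.

The \emph{subrank} $\Q(T)$ is the largest $d$ such that $T$ restricts to $\sum_{i=1}^d e_i^{\otimes k}$. Writing $T^{\boxtimes n}\in V_1^{\otimes n}\otimes\cdots\otimes V_k^{\otimes n}$ for the Kronecker power, the \emph{asymptotic subrank} is
\[
 \aQ(T)=\lim_{n\to\infty}\Q(T^{\boxtimes n})^{1/n}=\sup_n\Q(T^{\boxtimes n})^{1/n}.
\]
A nonzero tensor which is not entangled has $\aQ(T)=1$.

\begin{theorem}[Strassen]\label{thm:strassen}
If $T\dg T'$ then $\aQ(T)\geq\aQ(T')$. For a tensor over any field, $\aQ$ is unchanged by extending the field.
\end{theorem}

\begin{proof}
See \cite{str87,str88}, and \cite{cgz} for the setting of order $k$.
\end{proof}

The \emph{partition rank} $\PR(T)$ is the least number of tensors, each having a flattening of rank one, with sum $T$. Allowing only flattenings which separate a single factor from the rest gives the \emph{slice rank} $\SR(T)$. One has $\Q\leq\PR\leq\SR$; see \cite{naslund}.

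Logarithms are to base $2$. We write $H$ for Shannon entropy and $h$ for the binary entropy function. For real $m\geq2$ put
\[
 c_m=2^{h(1/m)}=m/(m-1)^{(m-1)/m}.
\]
This is strictly decreasing in $m$. Recall that at most $c_m^n$ vectors in $\{0,1\}^n$ have weight $\leq n/m$.

We identify $(K^2)^{\otimes k}$ with the space $A_k$ of polynomials in $x_1,\ldots,x_k$ of degree at most one in each variable, the $i$th factor having basis $1,x_i$. Any substitution $x_i\mapsto t_ix_i+b_i$ is then a restriction. If the $t_i$ and $b_i$ are Laurent polynomials in $\e$, the coefficient of the lowest power of $\e$ in the result is a degeneration. The factors of a polynomial in $A_k$ involve disjoint sets of variables, so an entangled polynomial is irreducible. It also involves every variable.

For example, the \emph{unit tensor} $e_1^{\otimes3}+e_2^{\otimes3}$ is equivalent to $x_1x_2x_3-1$, and
\[
 W_k=x_1+\cdots+x_k.
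\]
It is known that $\aQ(W_k)=c_k$; see \cite{cw,str91} for $k=3$ and \cite{vc,cvz} in general. The proof of theorem \ref{thm:values} recovers this.

\section{Binomial and quadric tensors}\label{sec:families}

Partition $\{1,\ldots,k\}$ into nonempty blocks $B_1,\ldots,B_j$, and give each block a sign $\sigma_s=\pm1$. Let $S_+$ and $S_-$ be the sets of $s$ with $\sigma_s=1$ and $\sigma_s=-1$. Put
\[
 u_s=\sum_{i\in B_s}x_i,\qquad u_S=\prod_{s\in S}u_s\quad\text{for }S\subseteq\{1,\ldots,j\}.
\]
We call $G=u_{S_+}-u_{S_-}$ a \emph{binomial tensor} provided that either
\begin{itemize}
\item[(1)] $j\geq3$, or
\item[(2)] $j=2$, the signs agree, and each block has at least two elements.
\end{itemize}
Let $a$ be the largest size of a positive block and $b$ the largest size of a negative block, each taken to be $1$ if there is no such block. The \emph{index} of $G$ is $m(G)=a+b$. Conditions (1) and (2) ensure that $2\leq m(G)\leq k-1$.

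In order four, for instance, $x_1x_2x_3x_4-1$ has index $2$, while $x_1+x_2-x_3x_4$ and $(x_1+x_2)(x_3+x_4)-1$ have index $3$.

Next, for a list $v=(v_1,\ldots,v_k)$ of nonzero column vectors in $K^2$, set
\[
 D_v=\det\Big(\sum_i x_iv_iv_i^{T}\Big)=\sum_{i<i'}\det(v_i,v_{i'})^2\,x_ix_{i'}.
\]
We call $D_v$ a \emph{quadric tensor} if $k\geq4$ and the $v_i$ define $k$ distinct points of $\mathbf P^1$. Repeated points lead back to the first family.

\begin{lemma}\label{lem:repeated}
If the $v_i$ define at least three but fewer than $k$ distinct points, then $D_v$ degenerates to a binomial tensor.
\end{lemma}

\begin{proof}
Let $B$ be the set of all indices belonging to one repeated point. After rescaling the variables, $D_v=uL+R$, where $u=\sum_{i\in B}x_i$, and $L$ and $R$ are a linear and a quadratic form in the other variables. All of these variables occur in $L$.

Choose $i,i'\notin B$ with $v_i,v_{i'}$ independent, and a nonzero vector $z$ supported on $\{i,i'\}$ with $L(z)=0$. Both $z_i$ and $z_{i'}$ are nonzero, so $R(z)\neq0$. Substitute $x_l/\e$ for $x_l$ when $l\in B$, and $z_l+\e x_l$ otherwise. The result is $uL+R(z)+O(\e)$. After rescaling, $uL+R(z)$ is a binomial tensor of type (2).
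\end{proof}

\section{The asymptotic subranks of the two families}\label{sec:codes}

Let $\Phi\subseteq\{0,1\}^k$. The \emph{mixture} of $k\times n$ matrices $\omega_1,\ldots,\omega_k$ is the matrix whose $i$th row is the $i$th row of $\omega_i$. A \emph{code} of length $n$ for $\Phi$ is a set $C$ of $k\times n$ matrices with columns in $\Phi$, such that a mixture of $\omega_1,\ldots,\omega_k\in C$ has all its columns in $\Phi$ only if $\omega_1=\cdots=\omega_k$. We say $\Phi$ \emph{has rate} $\rho$ if it has codes of size at least $2^{\rho n-o(n)}$ for infinitely many $n$.

Suppose $\Phi$ is the \emph{support} of $F\in A_k$, meaning its set of exponent vectors. The terms of $F^{\boxtimes n}$ are indexed by the matrices with columns in $\Phi$. In the $i$th factor, set to zero every basis vector which is not the $i$th row of a member of $C$. What remains is a diagonal tensor of size $|C|$. Thus rate $\rho$ implies $\aQ(F)\geq2^\rho$.

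Codes are produced by the hashing method of Coppersmith and Winograd \cite{cw} and Strassen \cite{str91}, extended to higher order in \cite{vc} and \cite[Theorem 1.2.4]{cvz}. We include a proof of the version of their bound that we need.

\begin{lemma}\label{lem:hash}
Let $k\geq3$ and $\mu>0$. Let $X$ be a random vector with support $\Phi\subseteq\{0,1\}^k$ and rational probabilities. Suppose that:
\begin{itemize}
\item[(i)] $\sum\eta_iX_i$ is a constant $\gamma$, for some signs $\eta_i=\pm1$;
\item[(ii)] $\log\Pr(X=x)$ is an affine function of $x\in\Phi$;
\item[(iii)] $H(X\mid X\bmod U)\leq\mu\dim U$ for every subspace $U\subseteq\mathbf R^k$ on which $\sum\eta_ix_i$ and at least one coordinate vanish identically.
\end{itemize}
Then $\Phi$ has rate $H(X)-(k-2)\mu$.
\end{lemma}

\begin{proof}
Take $n$ such that all $n\Pr(X=x)$ are integers. Let $\Omega$ consist of the $k\times n$ matrices with columns in $\Phi$ whose $i$th row has weight $n\Pr(X_i=1)$ for every $i$. Let $\Omega_0\subseteq\Omega$ consist of those having each $x$ as a column exactly $n\Pr(X=x)$ times. Then $|\Omega_0|=2^{nH(X)-o(n)}$.

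Form a matrix from $n$ independent copies of $X$. By (ii) it equals each member of $\Omega$ with the same probability, namely $2^{-nH(X)}$. Its columns are congruent modulo $U$ to those of a given $\omega\in\Omega_0$ with probability $2^{-nH(X\bmod U)}$. So at most $2^{nH(X\mid X\bmod U)}$ members of $\Omega$ are congruent to $\omega$ in this sense.

Call $\omega'\in\Omega$ a \emph{neighbor} of $\omega$ if $\omega-\omega'$ is nonzero but has a zero row. The column span of $\omega-\omega'$ is then a subspace as in (iii). It is spanned by vectors with entries $0,\pm1$, so there are at most $N$ possibilities for it, where $N\geq k!$ depends only on $k$. Hence $\omega\in\Omega_0$ has at most $N2^{\mu nd}$ neighbors with $\omega-\omega'$ of rank $d$.

Choose a prime $p$ between $3N2^{\mu n}$ and $6N2^{\mu n}$. Since $p>k!$, these ranks do not change modulo $p$. Behrend's construction \cite{behrend} gives a set $Z\subseteq\mathbf F_p$ of size $p^{1-o(1)}$ in which the equation
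\begin{equation}\label{eq:behrend}
 \ell_1+\cdots+\ell_{k-1}=(k-1)\ell_k
\end{equation}
has only solutions with $\ell_1=\cdots=\ell_k$. Choose $\lambda\in\mathbf F_p^n$ and $\beta_1,\ldots,\beta_{k-1}\in\mathbf F_p$ uniformly and independently. Define $\beta_k$ by $\sum\beta_i=-\gamma\,\lambda\cdot\one$, where $\one=(1,\ldots,1)$. Give the rows $\omega^1,\ldots,\omega^k$ of $\omega\in\Omega$ the labels
\[
 \ell_i=\eta_i\lambda\cdot\omega^i+\beta_i\quad(i<k),\qquad
 \ell_k=-\frac{\eta_k\lambda\cdot\omega^k+\beta_k}{k-1}.
\]
By (i) these satisfy (\ref{eq:behrend}). Call $\omega$ \emph{good} if all its labels lie in $Z$, in which case they are equal. For each fixed $\lambda$ this has probability $|Z|p^{1-k}$. In particular $\lambda$ is still uniform given that $\omega$ is good.

If $\omega\in\Omega_0$ and a neighbor $\omega'$ are both good, they have the same labels, and so $(\omega-\omega')\lambda=0$. Given that $\omega$ is good, the probability that it has a good neighbor is therefore at most $\sum_{d\geq1}N2^{\mu nd}p^{-d}\leq1/2$. So for some choice of $\lambda$ and the $\beta_i$, the set $C$ of good members of $\Omega_0$ without a good neighbor has size at least
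\[
 \tfrac12|\Omega_0||Z|p^{1-k}=2^{n(H(X)-(k-2)\mu)-o(n)}.
\]
If a mixture of members of $C$ has its columns in $\Phi$, then it lies in $\Omega$ and is good. It shares a row with each of those members, so it equals each of them. Thus $C$ is a code.
\end{proof}

\begin{proposition}\label{prop:double}
For $a\geq1$, the set
$\Phi_a=\{0\}\cup\{(e_i,e_{i'})\mid1\leq i,i'\leq a\}\subseteq\{0,1\}^{2a}$
has rate $\log c_{a+1}$.
\end{proposition}

\begin{proof}
For $a=1$, the set of all matrices with columns in $\Phi_1$ is a code. Let $a\geq2$ and $m=a+1$. Let $X=(Y,Y')$ be $0$ with probability $1/m$, and each other element of $\Phi_a$ with probability $1/(ma)$. Conditions (i) and (ii) of lemma \ref{lem:hash} hold. Put
\[
 \mu=\frac{a\log a}{m(a-1)}.
\]
By the convexity of $s\log s$, we have $(s/m)\log s\leq\mu(s-1)$ for $1\leq s\leq a$.

Let $U$ be as in (iii). By symmetry we may assume the first coordinate vanishes on $U$. Let $U_1$ be the projection of $U$ to the first $a$ coordinates, and let $U_2=\{y\mid(0,y)\in U\}$, so that $\dim U=\dim U_1+\dim U_2$. Now $X\bmod U$ determines $Y\bmod U_1$, and together with $Y$ it determines $Y'\bmod U_2$. Therefore
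\begin{equation}\label{eq:chain}
 H(X\mid X\bmod U)\leq H(Y\mid Y\bmod U_1)+H(Y'\mid Y,\ Y'\bmod U_2).
\end{equation}
The vector $Y$ is uniform on the affinely independent points $0,e_1,\ldots,e_a$. If their classes modulo $U_1$ have sizes $s_1,s_2,\ldots$, then $\sum(s_l-1)\leq\dim U_1$. Moreover $s_l\leq a$, because $e_1$ is alone in its class. So the first term on the right of (\ref{eq:chain}) is $\sum(s_l/m)\log s_l\leq\mu\dim U_1$.

Given $Y=0$ we have $Y'=0$, and given any other value of $Y$ the vector $Y'$ is uniform on $e_1,\ldots,e_a$. So the second term has the same form, with the classes of $e_1,\ldots,e_a$ modulo $U_2$, and it is at most $\mu\dim U_2$. This proves (iii). The resulting rate is
\[
 \log m+\frac am\log a-(2a-2)\mu=\log m-\frac am\log a=\log c_m.\qedhere
\]
\end{proof}

The next rate is the one predicted in \cite{vc}; for $k=4$ it is in \cite{cvz}. The proof uses the familiar argument for uniqueness of a maximal destabilizing subspace.

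\begin{proposition}\label{prop:two}
For $k\geq4$, the set of vectors of weight two in $\{0,1\}^k$ has rate $h(2/k)$.
\end{proposition}

\begin{proof}
Let $X$ be uniform on this set, and let $\mu=H(X\mid X_1)/(k-2)$. Then $H(X)-(k-2)\mu=h(2/k)$. By symmetry it suffices to check condition (iii) for subspaces of $U^*=\{x\mid x_1=0,\ \sum x_i=0\}$. Put
\[
 g(U)=H(X\mid X\bmod U)-\mu\dim U.
\]
This function takes finitely many values, and $g(0)=g(U^*)=0$.

The class of $X$ modulo $U\cap U'$ carries the same information as its classes modulo $U$ and $U'$ together. Either of these determines its class modulo $U+U'$. Submodularity of entropy thus gives
\[
 g(U\cap U')+g(U+U')\geq g(U)+g(U').
\]
So among the subspaces of $U^*$, a sum of maximizers of $g$ is a maximizer. The largest maximizer is then invariant under all permutations of the last $k-1$ coordinates. These act irreducibly on $U^*$. Hence it is $0$ or $U^*$, and $g\leq0$.
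\end{proof}

\begin{theorem}\label{thm:values}
A binomial tensor of index $m$ has asymptotic subrank $c_m$. A quadric tensor of order $k$ has asymptotic subrank $c_{k/2}$.
\end{theorem}

\begin{proof}
Let $G$ be binomial, with $m=a+b$ as in section \ref{sec:families}. To \emph{distribute} a list of vectors over a block means to divide the list, in a fixed way, into one nonempty part for each index in the block. The sum of that part becomes the row with that index.

Suppose first that all the signs agree, say all are positive, so that $m=a+1$. Take a code $C$ for $\Phi_a$, and call the rows of its members $y_1,\ldots,y_a,y'_1,\ldots,y'_a$. For each member, distribute the $y_i$ over $B_1$ and the $y'_i$ over every other block. This gives a matrix with columns in the support of $G$. If a mixture of such matrices has its columns in that support, then the rows of every block add up to the same vector in $\{0,1\}^n$. The block $B_1$ and any other block then give a mixture of members of $C$ with columns in $\Phi_a$. So all the members used are equal, and we have a code of size $|C|$.

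If both signs occur, start with a code for $\Phi_{m-1}$ and put $y_m=\one-\sum y'_i$. Then $y_1(\omega_1)+\cdots+y_m(\omega_m)=\one$ holds exactly when $\omega_1=\cdots=\omega_m$. Distribute $y_1,\ldots,y_a$ over each positive block, and $y_{a+1},\ldots,y_m$ over each negative block. In a mixture with columns in the support of $G$, the rows of any positive block and any negative block together add up to $\one$. So again we have a code of the same size. In both cases proposition \ref{prop:double} gives $\aQ(G)\geq c_m$.

For the upper bound, suppose both signs occur, and let $B$ and $B'$ be largest blocks of each sign. In a term of $G^{\boxtimes n}$ the $m$ rows indexed by $B\cup B'$ add up to $\one$, so one of them has weight at most $n/m$. Grouping the terms by the first such row and its value gives
\begin{equation}\label{eq:slice}
 \SR(G^{\boxtimes n})\leq mc_m^n.
\end{equation}
If there is only one sign, let $B$ be a largest block, and replace $B'$ by the auxiliary row $\one-\sum_{i\in B}\omega^i$, listed first. The terms with a given value of this row add up to a tensor whose flattening along $B$ has rank one. Hence $\PR(G^{\boxtimes n})\leq mc_m^n$. Either way, $\aQ(G)\leq c_m$.

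The support of a quadric tensor is the set of all vectors of weight two, so proposition \ref{prop:two} gives the lower bound. Every term of its $n$th power has a row of weight at most $2n/k$, which gives the upper bound as before.
\end{proof}

\section{The pencil of slices}\label{sec:pencil}

Put $r=k-1$. A \emph{slice} of a $k$-tensor $T$ is its contraction with a linear form on $V_k$. The slices form a subspace of $V_1\otimes\cdots\otimes V_r$, which determines $T$ up to equivalence. It has dimension at least two if $T$ is entangled. For independent $G,E\in A_r$, the tensor $G+x_kE$ thus depends, up to equivalence, only on the pencil $\langle G,E\rangle$. Following \cite{cgz}, we degenerate tensors by taking limits of such pencils in the Grassmannian.

\begin{lemma}\label{lem:general}
If $k\geq3$ and $T$ is entangled, then a general slice of $T$ is entangled.
\end{lemma}

\begin{proof}
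The space of slices is irreducible. So if the claim fails, one fixed flattening has rank at most one on every slice. The nonzero members of a linear space of matrices of rank at most one have a common row space or a common column space. This gives a flattening of $T$ of rank one.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $T$ be entangled, and suppose a slice $P$ of $T$ degenerates to a nonzero $G\in A_r$. Let $\Gamma\subseteq(\GL_2)^r$ be a closed connected solvable subgroup which preserves the line $KG$. Then $T\dg G+x_kE$ for some $E\notin KG$ whose class in $A_r/KG$ is an eigenvector for $\Gamma$.
\end{lemma}

\begin{proof}
Choose a slice $P'$ independent of $P$. Consider the maps $\pi=\pi_1\otimes\cdots\otimes\pi_r$, with $\pi_i:V_i\to K^2$, for which $\pi P$ and $\pi P'$ are independent. This is an open condition on the $\pi_i$. It is also nonempty. Indeed, there are two decomposable linear forms $\bigotimes\alpha_i$ and $\bigotimes\alpha'_i$ which are independent on $\langle P,P'\rangle$, and we may take $\pi_i=(\alpha_i,\alpha_i')$.

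Let $\mathcal Z$ be the closure of the set of flags $\langle\pi P\rangle\subset\langle\pi P,\pi P'\rangle$ in the corresponding flag variety of $A_r$. It is projective and invariant under $(\GL_2)^r$. Its image in $\mathbf P(A_r)$ is closed, and so contains $KG$. The fiber over $KG$ is nonempty, projective and invariant under $\Gamma$. By Borel's fixed point theorem \cite[Theorem 10.4]{borel} it contains a fixed flag $\langle G\rangle\subset\langle G,E\rangle$.

Every basis $F_0,F_1$ of a pencil $\langle\pi P,\pi P'\rangle$ gives a restriction $F_0+x_kF_1$ of $T$. The map from independent pairs to pencils is open, so $G+x_kE$ is in the closure of these restrictions.
\end{proof}

For $G=W_r$ the lemma may return $E=1$, which gives only $W_k$. That case needs a separate argument.

\begin{proposition}\label{prop:W}
Let $k\geq4$. Let $T$ be entangled and not equivalent to $W_k$, and suppose it has a slice equivalent to $W_r$. Then $T$ degenerates to a binomial or a quadric tensor.
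\end{proposition}

\begin{proof}
Write $V_i=\langle1,x_i\rangle\oplus V_i'$ for $i\leq r$, so that the given slice is $W=W_r$. Since $T$ is not equivalent to $W_k$, it has a slice $P'\notin\langle1,W\rangle$. We first claim that there are projections $\pi_i$ of $V_i$ onto $\langle1,x_i\rangle$ with $\pi P'\notin\langle1,W\rangle$.

Suppose not. Let $P'_I$ be the component of $P'$ which uses $V_i'$ exactly for $i\in I$. Scaling the maps $\pi_i|_{V_i'}$ shows that $\pi P'_I\in\langle1,W\rangle$ for all $I$ and $\pi$. If $I\neq\emptyset$ and $P'_I\neq0$, then suitable maps $V_i'\to Kx_i$ make $\pi P'_I$ nonzero and divisible by $\prod_{i\in I}x_i$. No element of $\langle1,W\rangle$ has this property. Thus $P'=P'_\emptyset\in\langle1,W\rangle$, a contradiction.

We may therefore assume $T=W+x_kE$ with $E\in A_r\setminus\langle1,W\rangle$. Let $z$ be a common zero of $W$ and $E$. If the linear part of $E(z+x)$ is a multiple of $W$, subtract that multiple from $E$. The substitution $x\mapsto z+\e x$ then degenerates the pencil $\langle W,E\rangle$ to $\langle W,E^*\rangle$, where $E^*$ is the homogeneous part of $E(z+x)$ of lowest degree.

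We can choose $z$ so that $\deg E^*\leq2$. This is clear if $\deg E=1$. Otherwise, for some $i\neq i'$, the coefficient $R$ of $x_ix_{i'}$ in $E$ is a nonzero polynomial in the remaining variables. Take $z'$ with $W(z')=0$ and $R(z')\neq0$. On the line $z'+\tau(e_i-e_{i'})$ the polynomial $E$ has degree exactly two in $\tau$, so it has a zero $z$ there. The monomial $x_ix_{i'}$ occurs in $E(z+x)$, because $R(z)=R(z')$.

So we may assume that $E$ is a nonzero quadratic form, or a linear form not proportional to $W$. In the quadratic case, note that
\begin{equation}\label{eq:coefficient}
 \text{the coefficient of $x_ix_{i'}$ in $E$ is $-E(e_i-e_{i'})$.}
\end{equation}
Thus $E$ is nonzero on the hyperplane $W=0$. If it is not a square there, then it is reduced and has a smooth zero $z$. Degenerating at $z$ takes us to the linear case. Otherwise $E=-(\sum g_ix_i)^2$ on the hyperplane, and (\ref{eq:coefficient}) gives $E=\sum_{i<i'}(g_i-g_{i'})^2x_ix_{i'}$. Then $T$ is equivalent to $E+x_kW=D_v$, where $v_i=(1,g_i)^T$ for $i\leq r$ and $v_k=(0,1)^T$. The $g_i$ are not all equal, so either this is a quadric tensor or lemma \ref{lem:repeated} applies.

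Finally let $E=\sum l_ix_i$. After subtracting $l_1W$, the set $B=\{i\mid l_i=0\}$ is a nonempty proper subset of $\{1,\ldots,r\}$. Substitute $\e x_i/l_i$ for $x_i$ when $i\leq r$ and $i\notin B$. The pencil tends to that of the binomial tensor
\[
 \sum_{i\in B}x_i-x_k\sum_{i\leq r,\ i\notin B}x_i.\qedhere
\]
\end{proof}

\section{The eigenvectors}\label{sec:eigen}

Each member of our two families is preserved, up to scale, by a large solvable group. In this section we examine the eigenvectors which lemma \ref{lem:borel} can produce for these groups. Throughout, $k=r+1\geq4$.

\begin{lemma}\label{lem:eigen}
Let $G=u_{S_+}-u_{S_-}\in A_r$ be binomial. Let $\Gamma$ be the group of substitutions
\[
 x_i\mapsto t_sx_i+b_i\quad(i\in B_s),\qquad\text{with }\prod_s t_s^{\sigma_s}=1\text{ and }\sum_{i\in B_s}b_i=0\text{ for all }s.
\]
Then $\Gamma$ is connected and solvable and preserves $KG$. Every eigenvector for $\Gamma$ in $A_r/KG$ is a multiple of the class of some $u_S$.
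\end{lemma}

\begin{proof}
The group is an extension of a torus by a vector group, and it sends $u_s$ to $t_su_s$. This gives the first assertion.

Let $E$ represent an eigenvector. The translations have no nontrivial characters, so they fix $E$ modulo $G$. Take $i\neq i'$ in one block, and write $E=E_0+x_iE_1+x_{i'}E_2+x_ix_{i'}E_3$, with the $E_l$ free of $x_i$ and $x_{i'}$. Translation by $\tau(e_i-e_{i'})$ adds
\[
 \tau\big(E_1-E_2+(x_{i'}-x_i)E_3\big)-\tau^2E_3
\]
to $E$. The coefficients of $\tau$ and $\tau^2$ must lie in $KG$. Since $G$ involves $x_i$, we get $E_3=0$, and then $E_1=E_2$. It follows that $E$ is a linear combination of the $u_S$.

The torus has character group $\mathbf Z^j/\mathbf Z\sigma$, and the character of $u_S$ is the class of the indicator vector of $S$. Two different subsets give the same character only when they are $S_+$ and $S_-$. As $u_{S_+}\equiv u_{S_-}$ modulo $G$, the lemma follows.
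\end{proof}

\begin{proposition}\label{prop:binomial}
If $T$ is entangled and some slice of $T$ degenerates to a binomial tensor, then $T$ degenerates to a binomial tensor.
\end{proposition}

\begin{proof}
By lemmas \ref{lem:borel} and \ref{lem:eigen} we may assume $T=u_{S_+}-u_{S_-}+x_ku_S$. The symmetric differences $I=S\triangle S_+$ and $J=S\triangle S_-$ are complementary subsets of $\{1,\ldots,j\}$, and
\[
 T=u_S(\alpha-\beta+x_k),\qquad\alpha=\prod_{s\in I}u_s^{\sigma_s},\quad\beta=\prod_{s\in J}u_s^{-\sigma_s}.
\]
Reversing all the signs exchanges $I$ and $J$ and leaves the pencil unchanged. So we may assume either that $|I|\geq2$, or that $j=2$, $|I|=1$ and both signs are negative.

Now make three substitutions.
\begin{itemize}
\item For each $s\in J$, change the variables in $B_s$ so that $u_s$ becomes $1-\e\sigma_su_s$.
\item Replace $x_k$ by $1-\e x_k$.
\item For one $s\in I$, multiply the variables in $B_s$ by $\e^{\sigma_s}$.
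\end{itemize}
Then $\alpha-\beta+x_k$ becomes $\e(\alpha-u)+O(\e^2)$, where $u=x_k+\sum_{s\in J}u_s$. The factor $u_S$ becomes a power of $\e$ times $u_{S\cap I}+O(\e)$. Since $S\cap I=S_-\cap I$, we obtain
\[
 T\dg u_{S\cap I}(\alpha-u)=u_{S_+\cap I}-u\,u_{S_-\cap I}.
\]
The blocks here are the $B_s$ with $s\in I$, and one new negative block holding all the other indices. If $|I|\geq2$ there are at least three blocks. In the remaining case there are two negative blocks, each of size at least two. So the result is a binomial tensor.
\end{proof}

For example, take $G=x_1x_2x_3-1$ and $S=\{1\}$. Then $I=\{2,3\}$, and the proof degenerates $x_1x_2x_3-1+x_1x_4$ to $x_2x_3-(x_1+x_4)$.

An element of $A_3$ may be viewed as a pencil of $2\times2$ matrices, whose determinant is a binary quadratic form. We call the element \emph{split} if this form has nonzero discriminant. The pencil is then spanned by two matrices of rank one with invertible sum. So a split element is equivalent to the binomial tensor $x_1x_2x_3-1$.

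\begin{corollary}\label{cor:split}
Let $F\in A_k$ be entangled. If assigning values to all but three of the variables makes $F$ split, then $F$ degenerates to a binomial tensor.
\end{corollary}

\begin{proof}
Say $x_k$ is one of the assigned variables. Being split is an open condition, so we may replace its value by a general one. The resulting slice is entangled by lemma \ref{lem:general}. It degenerates to a binomial tensor, by the preceding remark if $k=4$ and by induction if $k>4$. Now apply proposition \ref{prop:binomial}.
\end{proof}

\begin{proposition}\label{prop:quadric}
If $T$ is entangled and some slice of $T$ degenerates to a quadric tensor, then $T$ degenerates to a binomial or a quadric tensor.
\end{proposition}

\begin{proof}
Let the quadric tensor be $G=\det M(x)$, where $M(x)=\sum_{i=1}^rx_iv_iv_i^T$ and $r\geq4$. It is entangled, since $\aQ(G)>1$. So it is irreducible and involves every variable, and an element of $A_r$ which vanishes on the hypersurface $G=0$ lies in $KG$.

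Apply lemma \ref{lem:borel} to the group of substitutions $x\mapsto tx+b$ with $t\in K^*$ and $M(b)=0$. We get $T\dg F=G+x_kE$, and $F$ is entangled because $G$ is and $E\notin KG$. We may take $E$ homogeneous, say of degree $\delta$. The translations fix $E$ modulo $G$, so on $G=0$ the value $E(x)$ depends only on $M(x)$.

The map $M$ is onto the symmetric matrices, and the singular symmetric matrices are those of the form $ww^T$. Using a linear section of $M$, we obtain a nonzero binary form $f$ of degree $2\delta$ such that
\[
 E(x)=f(w)\quad\text{whenever}\quad M(x)=ww^T.
\]

Choose coordinates on $K^2$ with $v_1=(1,0)^T$ and $v_2=(0,1)^T$; this only rescales $G$. Assign values to $x_3,\ldots,x_r$ so that the off-diagonal entry of $M$ is $1$. The diagonal entries $y_1,y_2$ are then translates of $x_1,x_2$. The polynomial $G$ becomes $y_1y_2-1$, and modulo this $E$ becomes $l_1y_1+l_2y_2+l_0$ for some constants $l_i$. At $y_1=s/t$ and $y_2=t/s$ we have $M=(st)^{-1}ww^T$ with $w=(s,t)^T$. Therefore
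\begin{equation}\label{eq:form}
 f(s,t)=(st)^{\delta-1}q(s,t),\qquad q=l_1s^2+l_0st+l_2t^2.
\end{equation}
The coefficient matrix of $\xi(y_1y_2-1)+\zeta(l_1y_1+l_2y_2+l_0)$ has determinant $-\xi^2+l_0\xi\zeta-l_1l_2\zeta^2$, which has the same discriminant as $q$. So if $q$ has two distinct roots, corollary \ref{cor:split} finishes the proof.

This happens when $\delta=0$, for then $q$ is a nonzero multiple of $st$. It also happens when $\delta\geq2$. In that case (\ref{eq:form}) shows $f(v_1)=0$. Any $v_i$ could have been listed first, so $f$ vanishes at every $v_i$, and $q$ vanishes at $v_3$ and $v_4$.

There remains the case where $\delta=1$ and $f=q$ is a square, say $f(w)=\det(w,v_k)^2$ with $v_k\neq0$. The form $\sum_{i\leq r}\det(v_i,v_k)^2x_i$ is a linear function of $M(x)$ which takes the value $f(w)$ at $ww^T$. It thus agrees with $E$ on $G=0$, and hence modulo $KG$. So $F$ is equivalent to $D_{(v_1,\ldots,v_k)}$. Either this is a quadric tensor or lemma \ref{lem:repeated} applies.
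\end{proof}

\section{The second gap}\label{sec:main}

We begin by stating the earlier result which we extend.

\begin{theorem}[Christandl, Gesmundo and Zuiddam \cite{cgz}]\label{thm:cgz}
Every entangled $k$-tensor degenerates to $W_k$. Every entangled $3$-tensor is equivalent to $W_3$ or restricts to the unit tensor $x_1x_2x_3-1$.
\end{theorem}

The second statement has no literal analogue in higher order. By theorem \ref{thm:values} the tensor $x_1+x_2-x_3x_4$ has asymptotic subrank $c_3$, which is strictly between $c_4$ and $2$. So it is not equivalent to $W_4$, and it does not degenerate to $x_1x_2x_3x_4-1$. The unit tensor has to be replaced by a longer list.

\begin{theorem}\label{thm:structure}
Let $k\geq3$. Every entangled $k$-tensor is equivalent to $W_k$, or degenerates to a binomial tensor, or degenerates to a quadric tensor.
\end{theorem}

\begin{proof}
We use induction on $k$. The case $k=3$ is contained in theorem \ref{thm:cgz}. Let $k\geq4$, and let $T$ be entangled and not equivalent to $W_k$. By lemma \ref{lem:general} it has an entangled slice. By induction this slice is equivalent to $W_{k-1}$, or degenerates to a binomial tensor, or degenerates to a quadric tensor. Propositions \ref{prop:W}, \ref{prop:binomial} and \ref{prop:quadric} treat the three cases.
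\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be any field, let $k\geq3$, and let $T$ be a nonzero $k$-tensor over $K$. Exactly one of the following holds:
\begin{itemize}
\item[(i)] $T$ has a flattening of rank one, and $\aQ(T)=1$;
\item[(ii)] $T$ is equivalent to $W_k$ over the algebraic closure of $K$, and $\aQ(T)=c_k$;
\item[(iii)] $\aQ(T)\geq c_{k-1}$.
\end{itemize}
Equality holds in (iii) for $T=x_1+\cdots+x_{k-2}-x_{k-1}x_k$. Thus the three smallest asymptotic subranks of nonzero $k$-tensors are $1<c_k<c_{k-1}$.
\end{theorem}

\begin{proof}
Extending the field changes neither the ranks of the flattenings nor $\aQ$, so we may assume $K$ is algebraically closed. If $T$ is entangled and not equivalent to $W_k$, then $T\dg G$ for a binomial or quadric tensor $G$, by theorem \ref{thm:structure}. By theorem \ref{thm:values} we have $\aQ(G)=c_m$, where $m=m(G)$ or $m=k/2$. In both cases $m\leq k-1$, so theorem \ref{thm:strassen} gives $\aQ(T)\geq c_m\geq c_{k-1}$. The tensor in the statement is binomial of index $k-1$.
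\end{proof}

\begin{corollary}
Let $R$ be the slice rank or the partition rank, and let $T$ be an entangled tensor of order $k\geq3$ over any field. Then either $R(T^{\boxtimes n})=c_k^{n+o(n)}$ or $R(T^{\boxtimes n})\geq c_{k-1}^{n-o(n)}$. The constant $c_{k-1}$ cannot be increased.
\end{corollary}

\begin{proof}
The lower bounds follow from theorem \ref{thm:main} and $R\geq\Q$. The upper bounds for $W_k$ and for $x_1+\cdots+x_{k-2}-x_{k-1}x_k$ come from the count that gave (\ref{eq:slice}).

To apply the first of these in case (ii), we check that $T$ has the support of $W_k$ in some bases defined over $K$. Over the algebraic closure, the contractions of $W_k$ onto two factors $i,i'$ form the pencil $\langle1,x_i+x_{i'}\rangle$. Its only members of rank one are the multiples of $1$. The subspace of $A_k$ whose contractions onto every pair of factors lie in these pencils is $\langle1,W_k\rangle$, so this plane and the line $\langle W_k\rangle$ are defined over $K$. For $k\geq3$, the annihilator of $W_k$ under $\bigoplus_i\mathrm{End}(K^2)$ consists of tuples preserving each line $\langle1\rangle$, and these are its only invariant lines. Since this annihilator is defined over $K$ and acts on each factor through all upper triangular matrices, each line $\langle1\rangle$ is the span of the images of its commutators, and is defined over $K$. In $K$-bases of the factors adapted to these lines, $T$ is $b+\sum t_ix_i$ with all $t_i\neq0$. A translation removes $b$.
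\end{proof}

We close with two remarks. First, in order four the theorem excludes every value strictly between $c_4\approx1.7548$ and $c_3\approx1.8899$, and in order five every value strictly between $c_5\approx1.6494$ and $c_4$. For quantum states it says that a genuinely entangled pure state of $k$ parties, of any local dimensions, yields GHZ states at rate at least $h(1/(k-1))$ under stochastic local operations, unless it is equivalent to $W_k$.

Second, for $k\geq4$ the value $c_{k-1}$ is attained by tensors of quite different shapes, among them $(x_1+\cdots+x_{k-2})(x_{k-1}+x_k)-1$. We have not classified these tensors, and we do not determine what follows $c_{k-1}$. For $k=3$ both were done in \cite{gz}.

\begin{thebibliography}{BCL+25}

\bibitem[BCL+25]{bclsz}
J.~Bri\"et, M.~Christandl, I.~Leigh, A.~Shpilka, and J.~Zuiddam.
\newblock Discreteness of asymptotic tensor ranks.
\newblock {\em Discrete Anal.}, 2025:15, 51 pp.

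\bibitem[BDR22]{bdr}
A.~Blatter, J.~Draisma, and F.~Rupniewski.
\newblock A tensor restriction theorem over finite fields.
\newblock arXiv preprint, 2022.

\bibitem[Beh46]{behrend}
F.~A. Behrend.
\newblock On sets of integers which contain no three terms in arithmetical progression.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

\bibitem[Bor91]{borel}
A.~Borel.
\newblock {\em Linear algebraic groups}.
\newblock Springer-Verlag, New York, second edition, 1991.

\bibitem[CD21]{cd}
S.~Costa and M.~Dalai.
\newblock A gap in the slice rank of $k$-tensors.
\newblock {\em J. Combin. Theory Ser. A}, 177:105335, 2021.

\bibitem[CGZ23]{cgz}
M.~Christandl, F.~Gesmundo, and J.~Zuiddam.
\newblock A gap in the subrank of tensors.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 7(4):742--767, 2023.

\bibitem[CVZ19]{cvz}
M.~Christandl, P.~Vrana, and J.~Zuiddam.
\newblock Asymptotic tensor rank of graph tensors: beyond matrix multiplication.
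\newblock {\em Comput. Complexity}, 28:57--111, 2019. Numbering as in arXiv:1609.07476.

\bibitem[CW90]{cw}
D.~Coppersmith and S.~Winograd.
\newblock Matrix multiplication via arithmetic progressions.
\newblock {\em J. Symbolic Comput.}, 9(3):251--280, 1990.

\bibitem[GZ25]{gz}
F.~Gesmundo and J.~Zuiddam.
\newblock The next gap in the subrank of 3-tensors.
\newblock {\em Linear Algebra Appl.}, 722:1--11, 2025.

\bibitem[Nas20]{naslund}
E.~Naslund.
\newblock The partition rank of a tensor and $k$-right corners in $\mathbf F_q^n$.
\newblock {\em J. Combin. Theory Ser. A}, 174:105190, 2020.

\bibitem[Str87]{str87}
V.~Strassen.
\newblock Relative bilinear complexity and matrix multiplication.
\newblock {\em J. Reine Angew. Math.}, 375/376:406--443, 1987.

\bibitem[Str88]{str88}
V.~Strassen.
\newblock The asymptotic spectrum of tensors.
\newblock {\em J. Reine Angew. Math.}, 384:102--152, 1988.

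\bibitem[Str91]{str91}
V.~Strassen.
\newblock Degeneration and complexity of bilinear maps: some asymptotic spectra.
\newblock {\em J. Reine Angew. Math.}, 413:127--180, 1991.

\bibitem[VC15]{vc}
P.~Vrana and M.~Christandl.
\newblock Asymptotic entanglement transformation between W and GHZ states.
\newblock {\em J. Math. Phys.}, 56(2):022204, 2015.

\end{thebibliography}

\end{document}
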